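\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Kraft Inequality for Ordered Nearest Neighbor Graphs\\
and Its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ordered nearest neighbor graph is formed by inserting objects one at a
time and directing an edge from each to its closest predecessor. We show
that every $n$-point metric space has an insertion order in which some
point receives at least $\lceil\log_2 n\rceil$ edges. This is best possible
for every $n$. It improves the bound $\Omega(\sqrt{\log n/\log\log n})$ of
\'Agoston, Dumitrescu, Sagdeev, Singh, and Zeng, and solves their open
problem. We also answer their stronger question: if $d(v)$ is the largest
indegree that any order can give to $v$, then $\sum_v 2^{-d(v)}\le 1$.
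Neither symmetry nor the triangle inequality is needed. A suitable order
can be found in $O(n^2)$ time and linear space, or in $O(n\log n)$ time in
any fixed dimension. We give further applications to ordered $k$-nearest
neighbor graphs and to edge-ordered complete graphs, and show that finding
the best order is NP-hard.
\end{abstract}

\section{Introduction}

A simple way to grow a network is to attach each new object to the closest
object already present. The resulting \emph{ordered nearest neighbor graph}
has been used in dynamic geometric algorithms \cite{AEM,Epp95}, and is the
tree built by the simplest form of the greedy online Steiner tree
algorithm \cite{IW}. Attaching each object to its $k$ closest predecessors
gives an idealized version of the navigable small world graphs used for
similarity search \cite{MPLK}. The degrees in these graphs depend on the
order of insertion. For $k=1$, a good order makes the graph a path
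\cite[Proposition~1]{ADSSZ}. In this paper we determine how large a degree
can always be forced by a bad order, no matter how the objects are placed.

This question was raised by \'Agoston, Dumitrescu, Sagdeev, Singh, and Zeng
\cite{ADSSZ}. They showed that for $n$ points on a line the answer is
$\lceil\log n\rceil$, where logarithms are binary. In $\R^m$, they obtained
indegree $(\log n)/(4m)$ by recursively covering the points with sets of
smaller diameter. For general metric spaces, where such coverings are not
available, they adapted a hypergraph Ramsey argument of Fox and He
\cite{FH} to obtain $\Omega(\sqrt{\log n/\log\log n})$. They left open the
gap between this bound and $\lceil\log n\rceil$. They also asked
\cite[Problem~1]{ADSSZ} whether $\sum_v 2^{-d(v)}$ can exceed one, where
$d(v)$ is the maximum indegree of $v$ over all orders. They observed that a
negative answer would close the gap, and checked it by computer for
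$n\le5$. Even in the plane, their later study of ordered Yao graphs
\cite{Yao} records the guaranteed degree only as $\Theta(\log n)$.

We settle both problems. The sum never exceeds one, and so the guaranteed
degree is exactly $\lceil\log n\rceil$, in every dimension and for general
metric spaces. The inequality also has a converse: a list of integers can
serve as upper bounds on the values $d(v)$ of some metric space precisely
when it is the list of word lengths of a binary prefix code. For graphs
with $k$ neighbors per object, the guaranteed degree is
$\Theta(k\log(n/k))$ whenever $n\ge2k$.

The proofs are elementary. We construct the order backwards, by deleting
objects, and choose each deletion so that an exponential potential function
does not decrease. For $k=1$ it is enough to find the closest pair
repeatedly and delete whichever of its members has received fewer edges.
The analysis of this case is like that of union by rank \cite{TvL}.
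Building an order backwards under the control of degree counters is a
technique of Bose, Gudmundsson, and Morin \cite{BGM}, who used it for the
opposite purpose of keeping the degrees in ordered theta graphs
logarithmic. We do not address the question of whether those degrees can be
made constant \cite{BGM,Yao}.

\section{Objects and Rankings}

Let $S$ be a set of $n\ge1$ objects. We require only that each object $p$
have a strict ranking of the other objects, from nearest to farthest.
Different objects may have unrelated rankings. In stating time bounds, we
charge constant time for comparing two objects in the ranking of a third.

A distance function $D$ defines such rankings if no object is equally far
from two others. This is the general position assumption of \cite{ADSSZ},
and we make it whenever we speak of a distance function. Our bounds for
rankings also cover distances with ties, if each object breaks its ties in
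a fixed way. Some such convention is necessary: if all distances are equal
and ties go to the most recent object, every order produces a path.

Fix $k$ with $1\le k\le n$. For an order $p_1,\ldots,p_n$ of $S$, the
\emph{ordered $k$-nearest neighbor graph} has an edge from $p_i$ to each of
the $\min(k,i-1)$ objects nearest to it among $p_1,\ldots,p_{i-1}$. Let
$d_k(v)$ be the maximum indegree of $v$ in this graph, over all $n!$
orders. The case $k=1$ gives the ordered nearest neighbor graph, and we
write $d(v)$ for $d_1(v)$. Different objects may need different orders to
attain their maxima.

\section{Weighted Elimination}

Our main tool is a procedure that takes a positive weight $w(v)$ for each
object and produces an order. Set
\[
r=1+1/k.
\]
The procedure keeps a set $A$ of active objects and a counter $c(v)$ for
each of them. The \emph{value} of $v$ is $w(v)r^{c(v)}$. When $|A|>k$, call
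$p\in A$ \emph{removable} if each of its $k$ nearest neighbors in
$A\setminus\{p\}$ has value at least that of $p$.

\begin{description}
\item[To start] Make all objects active and set all counters to zero.

\item[To eliminate an object] Choose a removable object $p$. Add one to the
counters of its $k$ nearest neighbors in $A\setminus\{p\}$, and delete $p$
from $A$. Repeat this step as long as $|A|>k$.

\item[To finish] Let $v$ have the largest value among the $k$ active
objects. Output $v$, then the other $k-1$ active objects in any order, and
then the eliminated objects in the reverse of the order of their
elimination.
\end{description}

\begin{lemma}\label{removable}
Suppose $|A|>k$. Any active object of minimum value is removable. If $k=1$
and the rankings come from a symmetric distance function, then in a closest
pair of active objects, a member of smaller or equal value is removable.
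\end{lemma}

\begin{proof}
The first claim is immediate from the definition. For the second, each
member of a closest pair has the other as its nearest active neighbor.
\end{proof}

\begin{lemma}\label{potential}
An elimination never decreases the total value of the active objects.
\end{lemma}

\begin{proof}
Let the eliminated object have value $x$. Incrementing the counter of an
object of value $y$ raises its value by $(r-1)y=y/k$. We increment $k$
counters, each belonging to an object with $y\ge x$. The total gain is
therefore at least $x$, which is the amount lost by the deletion.
\end{proof}

\begin{theorem}\label{weighted}
For any rankings and positive weights, the procedure produces an order whose
first object $v$ has indegree $\delta$ in the ordered $k$-nearest neighbor
graph, where
\[
w(v)\,r^{\delta}\ \ge\ \frac{r^{k-1}}{k}\sum_{u\in S}w(u).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{removable}, the procedure can always continue until $|A|=k$.
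By Lemma~\ref{potential}, the $k$ remaining objects have total value at
least $\sum_u w(u)$. Since $v$ has the largest value among them,
\[
w(v)\,r^{c(v)}\ \ge\ \frac1k\sum_{u\in S}w(u).
\]

The predecessors of an eliminated object $p$ in the output are exactly the
objects that are active just after its elimination. Thus the counters
incremented by $p$ are those of its out-neighbors, and $c(v)$ is the number
of edges from eliminated objects to $v$. Each object in positions
$2,\ldots,k$ has fewer than $k$ predecessors, so it also has an edge to
$v$. Hence $\delta=c(v)+k-1$, and the result follows.
\end{proof}

\section{Kraft Inequality}

Theorem~\ref{weighted} concerns a single order. By choosing the weights
appropriately, we can use it to compare the best orders for all objects.

\begin{theorem}\label{kraft}
For any rankings and any $1\le k\le n$,
\[
\sum_{v\in S} r^{-d_k(v)}\ \le\ k\,r^{1-k}.
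\]
In particular, every finite metric space satisfies
$\sum_v 2^{-d(v)}\le1$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{weighted} with $w(u)=r^{-d_k(u)}$. The first object $v$
has indegree $\delta\le d_k(v)$, by the definition of $d_k$. Therefore
\[
1\ \ge\ w(v)\,r^\delta\ \ge\ \frac{r^{k-1}}{k}\sum_{u\in S}r^{-d_k(u)}.
\]
For $k=1$ we have $r=2$ and $kr^{1-k}=1$.
\end{proof}

It follows that at most $2^t$ objects have $d(v)\le t$. So all but a
$2^{-j}$ fraction of the objects can be given indegree greater than
$\log n-j$. Also, by convexity of $2^{-x}$, the average of $d(v)$ is at
least $\log n$.

The weights in this proof are NP-hard to compute, as we show in
Section~\ref{hardness}. We can nevertheless find orders that witness the
inequality.

\begin{theorem}
In $O(n^4)$ time we can find an order for each object $v$, giving $v$
indegree $\delta_v$ in the ordered $k$-nearest neighbor graph, such that
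$\sum_v r^{-\delta_v}\le kr^{1-k}$.
\end{theorem}

\begin{proof}
For each object $u$, store an integer $\ell(u)$ and an order giving $u$
indegree at least $\ell(u)$. Initially $\ell(u)=0$ and the order is
arbitrary. Run the elimination procedure with $w(u)=r^{-\ell(u)}$, obtaining
a first object $v$ of indegree $\delta$. If $\delta>\ell(v)$, store the new
order for $v$, set $\ell(v)=\delta$, and repeat. Otherwise stop. In that
case $w(v)r^\delta\le1$, so Theorem~\ref{weighted} gives
$\sum_u r^{-\ell(u)}\le kr^{1-k}$, and the stored orders have the required
property.

Every run but the last increases $\sum_u\ell(u)$, which is at most
$n(n-1)$. Within a run, values can be compared by comparing the integers
$c(u)-\ell(u)$. We can find an object of minimum value by a scan, and its
$k$ nearest active neighbors by linear-time selection. Each run therefore
takes $O(n^2)$ time.
\end{proof}

\section{Prefix Code Construction}

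We next show that the inequality for $k=1$ cannot be strengthened, even on
a line. Our construction extends the ternary example of \cite{ADSSZ}, which
is the case in which all words have the same length.

Say that a set $X\subseteq S\setminus\{v\}$ is \emph{separated from} $v$ if
each member of $X$ ranks all other members of $X$ as nearer than $v$.

\begin{lemma}\label{separated}
If $X$ is separated from $v$, then in any ordered $k$-nearest neighbor
graph at most $k$ members of $X$ have edges to $v$.
\end{lemma}

\begin{proof}
After the first $k$ members of $X$ have been inserted, each later member
has at least $k$ predecessors nearer to it than $v$.
\end{proof}

Represent a binary word $b_1\ldots b_\ell$ by the real number
$\sum_{j=1}^{\ell}b_j3^{-j}$. Recall that a \emph{prefix code} is a set of
words none of which is a prefix of another.

\begin{lemma}\label{code}
The words of a finite prefix code are represented by distinct points in
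general position. If $v$ represents a word of length $\ell$, the other
points can be partitioned into at most $\ell$ sets, each with diameter less
than its distance from $v$.
\end{lemma}

\begin{proof}
Any two words of the code differ at a position present in both, so their
points are distinct. If $x+z=2y$ for points of the code, neither side
involves a carry in base three. The three points must then agree in every
digit, so $x=y=z$. Thus no point is equidistant from two others.

For $1\le j\le\ell$, let $X_j$ consist of the points whose words first
differ from that of $v$ at position $j$. These sets partition the points
other than $v$. In any word, the digits after position $j$ contribute a
nonnegative amount less than $3^{-j}/2$. The members of $X_j$ agree with
each other through position $j$, so their distances from each other are less
than $3^{-j}/2$. Their distances from $v$ are greater than
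$3^{-j}-3^{-j}/2=3^{-j}/2$.
\end{proof}

\begin{theorem}\label{converse}
Let $\ell_1,\ldots,\ell_n$ be nonnegative integers. There is a metric space
$\{v_1,\ldots,v_n\}$ with $d(v_i)\le\ell_i$ for all $i$ if and only if
$\sum_i2^{-\ell_i}\le1$. When such a space exists, it can be chosen to be a
subset of the line. If the sum equals one, then $d(v_i)=\ell_i$ for all $i$
in any such space.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{kraft}. For sufficiency we use Kraft's
theorem \cite{Kraft}, that a binary prefix code with word lengths
$\ell_1,\ldots,\ell_n$ exists whenever $\sum_i2^{-\ell_i}\le1$. Let $v_i$
represent the $i$th word. By Lemma~\ref{code}, the other points form at most
$\ell_i$ sets separated from $v_i$. By Lemma~\ref{separated}, each set sends
at most one edge to $v_i$.

Finally, if the sum equals one and some $d(v_i)<\ell_i$, then
$\sum_i2^{-d(v_i)}>1$, contrary to Theorem~\ref{kraft}.
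\end{proof}

\section{Maximum Degree Application}

We can now determine the degree that can always be forced in an ordered
nearest neighbor graph.

\begin{theorem}\label{main}
Any $n$ objects with rankings, and in particular any $n$-point metric space,
have an order whose ordered nearest neighbor graph has maximum indegree at
least $\lceil\log n\rceil$. For every $n$, some set of $n$ points on a line
has no order with larger indegree. An order meeting the bound can be found
in $O(n^2)$ time and $O(n)$ space. For points in a Euclidean space of fixed
dimension, the time can be reduced to $O(n\log n)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{weighted} with $k=1$ and all weights equal to one. The
first object has indegree $\delta$ with $2^\delta\ge n$. The matching
example, due to \cite{ADSSZ}, is the case $\ell_i=\lceil\log n\rceil$ of
Theorem~\ref{converse}.

With equal weights, comparing values is the same as comparing counters.
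Each elimination needs one scan to find the smallest counter and one scan
to find a nearest neighbor, which gives the first time bound.

For the second, we use the closest pair rule of Lemma~\ref{removable}.
Bespamyatnikh \cite{Bes} showed how to maintain the closest pair of a point
set in any fixed dimension, using linear space and $O(\log n)$ time per
insertion or deletion. We perform $n$ insertions and $n-1$ deletions, with
constant additional work for each.
\end{proof}

Since the line embeds in every Euclidean space, the bound is exact in every
dimension. In the plane, it gives the exact value for the one-sector case of
the maximum degree problem for ordered Yao graphs \cite{Yao}.

\section{Multiple Neighbor Application}

When each object is joined to $k$ predecessors, the average indegree is
less than $k$. An unfavorable order can always exceed this by a logarithmic
factor.

\begin{theorem}
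Let $1\le k\le n$. Any $n$ objects with rankings have an order, computable
in $O(n^2)$ time, whose ordered $k$-nearest neighbor graph has maximum
indegree at least
\[
k-1+\frac{\ln(n/k)}{\ln(1+1/k)}\ \ge\ k-1+k\ln(n/k).
\]
There are $n$ points on a line for which no order gives indegree greater
than $k-1+k\lceil\log(n/k)\rceil$.
\end{theorem}

\begin{proof}
With unit weights, Theorem~\ref{weighted} gives $r^{\delta-k+1}\ge n/k$.
Taking logarithms and using $\ln(1+1/k)\le1/k$ proves the lower bound. As
before, each elimination takes linear time.

For the upper bound, let $h=\lceil\log(n/k)\rceil$, and apply
Lemma~\ref{code} to the $2^h$ words of length $h$. Replace each of the
resulting points by a cluster of at most $k$ nearby points, so that there
are $n$ points in all, in general position. The inequalities in
Lemma~\ref{code} are strict. Hence, if the clusters are small enough, the
points outside the cluster of any point $v$ still form at most $h$ sets
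separated from $v$. These send at most $kh$ edges to $v$, by
Lemma~\ref{separated}, and the cluster of $v$ sends at most $k-1$ more.
\end{proof}

The leading terms of these bounds differ by a factor of at most
$1/\ln2<1.45$. We have not determined the correct leading constant for
$k\ge2$.

\section{Other Applications}

\subsection{Edge-Ordered Complete Graphs}

For a symmetric distance function, $d(v)$ can be described without reference
to insertion orders. Let $G_v$ be the graph on $S\setminus\{v\}$ in which
$x$ and $y$ are adjacent when $xy$ is the shortest side of the triangle
$vxy$. Write $\alpha(G)$ for the size of a largest independent set in a
graph $G$.

\begin{lemma}\label{independent}
For any symmetric distance function, $d(v)=\alpha(G_v)$.
\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ both have edges to $v$, with $x$ inserted later.
Then $D(x,v)<D(x,y)$, so $xy$ is not the shortest side of $vxy$. Thus the
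in-neighbors of $v$ are independent in $G_v$.

Conversely, let $X$ be independent in $G_v$. Insert $v$, then the members
of $X$ in decreasing order of distance from $v$, and then the remaining
objects. Suppose that $y\in X$ precedes $x\in X$. The shortest side of $vxy$
is not $xy$, by independence, and is not $vy$, by the choice of order. So it
is $vx$, and $x$ is nearer to $v$ than to $y$. Hence every member of $X$ has
an edge to $v$.
\end{proof}

This turns Theorem~\ref{main} into an exact Ramsey theorem.

\begin{theorem}
Let $t\ge1$. The following property holds if and only if $n>2^{t-1}$: for
every linear order on the edges of $K_n$, there are a vertex $v$ and a set
$X$ of $t$ other vertices such that, for all distinct $x,y\in X$, the
smallest edge of the triangle $vxy$ is incident to $v$.
\end{theorem}

\begin{proof}
Use the position of each edge in the order as its length. By
Lemma~\ref{independent}, the required $v$ and $X$ exist exactly when some
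$d(v)\ge t$. Theorem~\ref{main} guarantees this when
$\lceil\log n\rceil\ge t$, that is, when $n>2^{t-1}$.

For smaller $n$, order the edges by their lengths in the collinear example
of Theorem~\ref{main}. Ties occur only between disjoint edges, and breaking
them arbitrarily does not affect any triangle.
\end{proof}

\subsection{Optimal Insertion Orders}\label{hardness}

Although it is easy to reach the degree guaranteed by Theorem~\ref{main},
it is difficult to find the largest degree possible for a given input.

\begin{theorem}
Given a finite metric space and an integer $t$, it is NP-complete to decide
whether some ordered nearest neighbor graph has maximum indegree at
least~$t$.
\end{theorem}

\begin{proof}
An order serves as a certificate. For hardness we reduce from the
independent set problem. Let $G$ have $N\ge1$ vertices, and let $M$ be the
least power of two with $M\ge2N+2$. Then $N+1+\log M\le M$. Our objects are
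the vertices of $G$, a set $T$ of $M$ new objects, and one more object $v$.

List the pairs of objects in four groups. First come the edges of $G$, and
next the pairs containing $v$. Third come the pairs within $T$, ordered by
their lengths in the $M$-point collinear example of Theorem~\ref{main}.
All remaining pairs come last. Assign equally spaced increasing distances
in $[1,2]$ along this list. Any such assignment obeys the triangle
inequality.

The graph $G_v$ consists of $G$ and $M$ isolated vertices, so
$d(v)=\alpha(G)+M$ by Lemma~\ref{independent}. If $u$ is a vertex of $G$,
then $T$ is separated from $u$, so $d(u)\le N+1$. If $u\in T$, an edge to
$u$ from another member of $T$ remains an edge when the order is restricted
to $T$. There are therefore at most $\log M$ such edges, and
$d(u)\le N+1+\log M$. Thus every object other than $v$ has $d(u)\le M$, and
the maximum indegree over all objects and orders is exactly $\alpha(G)+M$.
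\end{proof}

\subsection{Particle--Cluster Interactions}

In simulation methods such as that of Barnes and Hut \cite{BH}, the force on
a particle $v$ is approximated by partitioning the other particles into
clusters and evaluating one interaction per cluster. Suppose we require
only that the diameter of each cluster be less than its distance from $v$.
Each cluster is then separated from $v$, so by Lemma~\ref{separated} at
least $d(v)$ clusters are needed. By Theorem~\ref{kraft}, the total number
of interactions is at least $\sum_v d(v)\ge n\log n$.

This holds for every configuration in every metric space, even if each
particle chooses its own clusters without using a common hierarchy. When
$n$ is a power of two, the points of Lemma~\ref{code} attain the bound. The
bound does not apply to methods that also evaluate interactions between
pairs of clusters.

\end{document}
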